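# A Direct Soundness Proof for a Higher-Order Quantitative Logic for Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacci and Møgelberg introduced a higher-order logic in which equality is distance, with guarded recursion and induction over probability measures. We give an elementary proof of its soundness theorem. Terms receive their meaning before their sensitivities are checked, and a single inequality then relates typing to distance. The proof needs no graded comonad, weakening lemmas, coherence argument or free algebra theorem.

The theorem as printed requires one correction: sampling is allowed at certain tensor types where it is unsound. We determine these types exactly, and prove the theorem with sampling at all the others.

## 1 Introduction

Reasoning about probabilistic programs often means bounding the distance between two of them. In the logic of Bacci and Møgelberg [1], such bounds are ordinary judgements. Types denote complete metric spaces, predicates take values in $[0,1]$ with $0$ as truth, and $t=u$ denotes the distance from $t$ to $u$. The applications rest on the soundness theorem [1, Theorem 16]: if $\psi_1,\dots,\psi_n\vdash\varphi$ is derivable, then the value of $\varphi$ is at most the sum of the values of the $\psi_i$.

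Most of the original proof goes into giving terms a meaning. Typing derivations are interpreted in a monoidal closed category with a graded comonad, and sampling is interpreted through the free algebra theorem of Mardare et al. [7]. A judgement can have many derivations, because its context can be split in many ways. So weakening and substitution are proved for derivations, then for their interpretations, and a further induction shows that the choice of derivation is irrelevant. This paper shows that these steps can be avoided.

**Interpreting terms first.** The sensitivities in a context say how fast the value of a term varies, but play no part in computing it. We therefore interpret terms without them. Three constructs need a Lipschitz condition to make sense, and we let them return a default value when it fails. The interpretation is then total, and its substitution lemma has just two cases. Typing enters through the estimate

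$$d(\llbracket t\rrbracket\rho,\llbracket t\rrbracket\rho')\le\sum_{(x:^rA)\in\Gamma} r\cdot d(\rho x,\rho'x).$$

We do not truncate the right side at $1$. It is therefore linear in $\Gamma$, and the context operations in each typing rule become arithmetic. The same estimate shows that well-typed terms never use a default.

**A necessary side condition.** The sampling rule requires its result type to be an interpolative barycentric (IB) algebra. According to [1, Lemma 5], these algebras are closed under tensor products. This is false in general, and with the resulting grammar of types the soundness theorem is false too. We add a diameter condition to the tensor clause, and show that it excludes only unsound instances. The examples and case studies of [1] sample only into predicates and distributions, so they use no excluded instance.

**Contributions.**

- We give a direct proof that the interpretation is well defined, that judgemental equality is sound, and that the logic is sound. It covers every rule, the sensitivities $0$ and $\infty$, and Radon measures on non-separable spaces.
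- We characterise the types in the original grammar at which sampling is sound.

Beyond elementary facts, we use only Banach's fixed point theorem and the fact that the Kantorovich distance is a complete metric.

**Overview.** Sections 2 and 3 cover metric spaces and measures. Section 4 interprets the calculus, and Section 5 proves the logic sound. Section 6 shows that the side condition is necessary. Sections 7 and 8 discuss related work and conclude.

## 2 Preliminaries on metric spaces

A *space* is a non-empty complete metric space with distances at most $1$. We fix a point $o$ in each space. Scalars $r,s$ range over $[0,\infty]$, with $0\cdot\infty=\infty\cdot0=0$. A map $f$ is *$r$-Lipschitz* if $d(fa,fb)\le r\,d(a,b)$ for all $a,b$. A *contraction* is a $p$-Lipschitz self-map with $p<1$. By Banach's theorem [3], every contraction of a space has exactly one fixed point.

Put $[a]_r=a$ for $r>0$, and $[a]_0=o$. We use the following spaces.

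- $\mathbb N$ and the singleton $1$ are discrete, and $\mathsf{Prop}=[0,1]$ has its usual metric.
- $X\times Y$ has the maximum metric. In $X+Y$, points of different summands are at distance $1$.
- $X\multimap_rY$ consists of the $r$-Lipschitz maps, with the supremum metric.
- $X\otimes_{r,s}Y$ consists of the pairs $([a]_r,[b]_s)$, with metric $\min\{1,\ r\,d(a,a')+s\,d(b,b')\}$.

These are complete. Limits are taken componentwise, within one summand, or uniformly, and they preserve Lipschitz bounds. In a component of weight $\infty$, Cauchy sequences are eventually constant. The spaces are those of [1], with the one-point space $0X$ represented by $\{o\}$ and maps on it represented by constant maps on $X$.

## 3 Probability measures

Let $\mathcal DX$ be the set of Radon probability measures on a space $X$, with the Kantorovich distance

$$d(\mu,\nu)=\inf_\omega\int d(a,b)\,\omega(\mathrm da,\mathrm db),$$

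where $\omega$ ranges over couplings of $\mu$ and $\nu$. For separable $X$, this is a complete metric [11, Chapter 6 and Theorem 6.18]. Countably many Radon measures are always concentrated on a common closed separable subspace, so $\mathcal DX$ is a space for every $X$. Dirac measures satisfy $d(\delta_a,\delta_b)=d(a,b)$.

Call a space *convex* if it is a convex subset of a real vector space and

$$d\Big(\sum_ip_ia_i,\ \sum_ip_ib_i\Big)\le\sum_ip_i\,d(a_i,b_i)\tag{1}$$

for all finite convex combinations. The space $\mathsf{Prop}$ is convex. So is $\mathcal DX$, since a mixture of couplings couples the mixtures. We write $a\oplus_pb=pa+(1-p)b$.

**Lemma 1 (Induction).** *A closed set $C\subseteq\mathcal DX$ that contains the Dirac measures and is closed under $\oplus_{1/2}$ is all of $\mathcal DX$.*

*Proof.* Repeated averaging puts every finitely supported measure with dyadic weights in $C$. Moving mass $\varepsilon$ costs at most $\varepsilon$, so $C$ contains all finitely supported measures.

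Given $\mu$ and $\varepsilon>0$, choose a compact set of measure at least $1-\varepsilon$ and a finite $\varepsilon$-net in it. Send each point of $X$ to its nearest net point, breaking ties by a fixed order. This Borel map transports $\mu$ to a finitely supported measure at cost at most $2\varepsilon$. Hence $\mu\in C$. ∎

**Lemma 2 (Extension).** *Let $E$ be convex and $r<\infty$. Each $r$-Lipschitz map $f:X\to E$ has a unique continuous affine extension $f^\sharp:\mathcal DX\to E$ with $f^\sharp\delta_a=fa$. If $g$ is also $r$-Lipschitz, then*

$$d(f^\sharp\mu,g^\sharp\nu)\le\sup_a d(fa,ga)+r\,d(\mu,\nu).\tag{2}$$

*Proof.* For finitely supported $\mu$, put $f^\sharp\mu=\sum_a\mu(a)fa$. If $\omega$ couples finitely supported $\mu$ and $\nu$, then $f^\sharp\mu=\sum_{a,b}\omega(a,b)fa$ and $g^\sharp\nu=\sum_{a,b}\omega(a,b)gb$. By (1),

$$d(f^\sharp\mu,g^\sharp\nu)\le\sum_{a,b}\omega(a,b)\big(d(fa,ga)+r\,d(a,b)\big).$$

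This gives (2) for finitely supported measures, which are dense by the preceding proof. Taking $g=f$ shows that $f^\sharp$ is $r$-Lipschitz on them. Since $E$ is complete, it extends continuously to $\mathcal DX$. Inequality (2) passes to limits. So does affinity, since convex combinations are continuous by (1). Uniqueness follows from density. ∎

## 4 The calculus

**Syntax.** Types are generated by

$$A,B::=\mathbb N\mid1\mid\mathsf{Prop}\mid A\times B\mid A+B\mid A\otimes_{r,s}B\mid A\multimap_rB\mid\mathcal DA.$$

We use the same name for a type and the space it denotes. The *IB types* are defined inductively:

- $\mathsf{Prop}$ and $\mathcal DA$ are IB types.
- $A\multimap_rE$ is an IB type if $E$ is.
- For $p,q\le1$, $E\otimes_{p,q}F$ is an IB type if each factor of non-zero weight is one and

$$p\operatorname{diam}E+q\operatorname{diam}F\le1.\tag{3}$$

Condition (3) is the correction to [1]. It holds, for example, whenever $p+q\le1$.

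Every IB type is convex. For functions, use pointwise combinations: inequality (1) shows that these are $r$-Lipschitz, and it passes to suprema. For tensors, use componentwise combinations: by (3) the metric is an untruncated weighted sum, and a factor of weight $0$ is a point.

A context is a list of bindings $x:^rA$, where $r$ is the *sensitivity* of $x$. Contexts with the same variables and types are added and scaled by acting on their sensitivities. Table 1 gives the typing rules of [1], including those for predicates.

As in the official syntax of [1, Remark 9], annotations determine the type of every subterm and bound variable. We leave them implicit. A *raw term* is a term built by these rules while ignoring the sensitivities in contexts and the conditions on them. Indices occurring in types are retained.

| | Term | Premises | Context; type | Value |
|---|---|---|---|---|
| 1 | $x$ | $(x:^rA)\in\Gamma$, $r\ge1$ | $\Gamma$; $A$ | $\rho x$ |
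| 2 | $()$, $\mathsf{zero}$, $\mathsf{tt}$, $\mathsf{ff}$ | none | $\Gamma$; $1,\mathbb N,\mathsf{Prop},\mathsf{Prop}$ | $*,\ 0,\ 0,\ 1$ |
| 3 | $\langle t,u\rangle$ | $\Gamma\vdash t:A$, $\Gamma\vdash u:B$ | $\Gamma$; $A\times B$ | $(t,u)$ |
| 4 | $\pi_it$ | $\Gamma\vdash t:A_1\times A_2$ | $\Gamma$; $A_i$ | $\pi_i(t)$ |
| 5 | $\mathsf{inj}_it$ | $\Gamma\vdash t:A_i$ | $\Gamma$; $A_1+A_2$ | $\mathsf{inj}_i(t)$ |
| 6 | $\mathsf{succ}\,t$ | $\Gamma\vdash t:\mathbb N$ | $\Gamma$; $\mathbb N$ | $t+1$ |
| 7 | $\delta t$ | $\Gamma\vdash t:A$ | $\Gamma$; $\mathcal DA$ | $\delta_t$ |
| 8 | $\neg\varphi$, $\varphi\wedge\psi$, $\varphi\vee\psi$ | $\Gamma\vdash\varphi,\psi:\mathsf{Prop}$ | $\Gamma$; $\mathsf{Prop}$ | $1-\varphi$, $\max\{\varphi,\psi\}$, $\min\{\varphi,\psi\}$ |
| 9 | $\lambda x.t$ | $\Gamma,x:^rA\vdash t:B$ | $\Gamma$; $A\multimap_rB$ | $a\mapsto t(a)$ † |
| 10 | $\exists x.\varphi$, $\forall x.\varphi$ | $\Gamma,x:^\infty A\vdash\varphi:\mathsf{Prop}$ | $\Gamma$; $\mathsf{Prop}$ | $\inf_a\varphi(a)$, $\sup_a\varphi(a)$ |
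| 11 | $t=u$ | $\Gamma\vdash t:A$, $\Theta\vdash u:A$ | $\Gamma+\Theta$; $\mathsf{Prop}$ | $d(t,u)$ |
| 12 | $\varphi\bullet\psi$, $\varphi\mathbin{-\!\bullet}\psi$ | $\Gamma\vdash\varphi:\mathsf{Prop}$, $\Theta\vdash\psi:\mathsf{Prop}$ | $\Gamma+\Theta$; $\mathsf{Prop}$ | $\min\{1,\varphi+\psi\}$, $\max\{0,\psi-\varphi\}$ |
| 13 | $r\varphi$ | $\Gamma\vdash\varphi:\mathsf{Prop}$ | $r\Gamma+\Theta$; $\mathsf{Prop}$ | $\min\{1,r\cdot\varphi\}$ |
| 14 | $(t,u)$ | $\Gamma\vdash t:A$, $\Theta\vdash u:B$ | $r\Gamma+s\Theta+\Xi$; $A\otimes_{r,s}B$ | $([t]_r,[u]_s)$ |
| 15 | $t\oplus_pu$ | $\Gamma\vdash t:\mathcal DA$, $\Theta\vdash u:\mathcal DA$, $0<p<1$ | $p\Gamma+(1-p)\Theta$; $\mathcal DA$ | $pt+(1-p)u$ |
| 16 | $t\,u$ | $\Gamma\vdash t:A\multimap_rB$, $\Theta\vdash u:A$ | $\Gamma+r\Theta$; $B$ | $t(u)$ |
| 17 | $\mathsf{case}\ u\ \mathsf{of}\ [x.t_i]_{i=1,2}$ | $\Gamma,x:^rA_i\vdash t_i:C$, $\Theta\vdash u:A_1+A_2$, $r\ge1$ | $\Gamma+r\Theta$; $C$ | $t_i(a)$, where $u=\mathsf{inj}_i(a)$ |
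| 18 | $\mathsf{let}\ (x,y)=u\ \mathsf{in}\ t$ | $\Gamma,x:^rA,y:^sB\vdash t:C$, $\Theta\vdash u:A\otimes_{r,s}B$ | $\Gamma+\Theta$; $C$ | $t(a,b)$, where $u=(a,b)$ |
| 19 | $\mathsf{let}\ x=u\ \mathsf{in}\ t$ | $\Gamma,x:^rA\vdash t:E$, $\Theta\vdash u:\mathcal DA$, $r<\infty$, $E$ an IB type | $\Gamma+r\Theta$; $E$ | $t^\sharp(u)$ † |
| 20 | $\mathsf{rec}(z,(x,y).t,n)$ | $\Gamma\vdash z:A$; $\Theta,x:^1A,y:^1\mathbb N\vdash t:A$; $\Xi\vdash n:\mathbb N$ | $\Gamma+\infty\Theta+\Xi$; $A$ | $a_n$, where $a_0=z$, $a_{k+1}=t(a_k,k)$ |
| 21 | $\mathsf{fix}\ x.t$ | $(1-p)\Gamma,x:^pA\vdash t:A$, $p<1$ | $\Gamma$; $A$ | the fixed point of $t$ † |

*Table 1. Typing rules and interpretation.*

Judgemental equality $\equiv$ is the least congruence containing the following equations between well-typed terms, under the usual freshness conditions.

**(E1)** The laws for functions, products, unit, sums and recursion:

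$$\begin{gathered}
(\lambda x.t)u\equiv t[u/x],\quad \lambda x.t\,x\equiv t,\quad \pi_i\langle t_1,t_2\rangle\equiv t_i,\quad\langle\pi_1t,\pi_2t\rangle\equiv t,\quad t\equiv(),\\
\mathsf{case}\ \mathsf{inj}_ju\ \mathsf{of}\ [x.t_i]_i\equiv t_j[u/x],\qquad \mathsf{case}\ u\ \mathsf{of}\ [x.t[\mathsf{inj}_ix/z]]_i\equiv t[u/z],\\
R(\mathsf{zero})\equiv z,\qquad R(\mathsf{succ}\,n)\equiv t[R(n)/x,n/y],\qquad\mathsf{fix}\ x.t\equiv t[\mathsf{fix}\ x.t/x],
\end{gathered}$$

where $R(n)$ abbreviates $\mathsf{rec}(z,(x,y).t,n)$.

**(E2)** The tensor laws:

$$\mathsf{let}\ (x,y)=(u,v)\ \mathsf{in}\ t\equiv t[u/x,v/y],\qquad\mathsf{let}\ (x,y)=u\ \mathsf{in}\ t[(x,y)/z]\equiv t[u/z].$$

**(E3)** The sampling laws, where $L(u)$ abbreviates $\mathsf{let}\ x=u\ \mathsf{in}\ t$:

$$L(\delta u)\equiv t[u/x],\quad L(u\oplus_pv)\equiv L(u)\oplus_pL(v),\quad L(\mathsf{let}\ y=u\ \mathsf{in}\ v)\equiv\mathsf{let}\ y=u\ \mathsf{in}\ L(v).$$

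**(E4)** The barycentric laws:

$$t\oplus_pt\equiv t,\qquad t\oplus_pu\equiv u\oplus_{1-p}t,\qquad(t\oplus_pu)\oplus_qv\equiv t\oplus_{pq}\big(u\oplus_{\frac{q-pq}{1-pq}}v\big).$$

On predicates, $\varphi\oplus_p\psi$ abbreviates $p\varphi\bullet(1-p)\psi$.

**Semantics.** An *environment* $\rho$ assigns to each variable a point of its type, whatever its sensitivity. The last column of Table 1 defines $\llbracket t\rrbracket\rho$ by recursion on raw terms. In that column, a subterm stands for its value at $\rho$. A subterm under binders stands for a function of the bound variables, as in $t(a)=\llbracket t\rrbracket\rho[x\mapsto a]$.

The clauses marked † apply when this function is, respectively, $r$-Lipschitz, Lipschitz with some finite constant, or a contraction. Otherwise the value is the default $o$. Every raw term thus has a value in its type, and no typing derivation is involved.

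**Lemma 3 (Substitution).** *The value of a raw term depends only on the values of its free variables, and $\llbracket t[u/x]\rrbracket\rho=\llbracket t\rrbracket\rho[x\mapsto\llbracket u\rrbracket\rho]$.*

*Proof.* Both claims follow by induction on $t$. They hold for variables by definition. Every other clause applies a fixed operation to the values of the immediate subterms, taken as functions of their bound variables, so the induction hypothesis applies. Under a fresh binder $y$, the second claim uses $\llbracket u\rrbracket\rho[y\mapsto b]=\llbracket u\rrbracket\rho$, which follows from the first. ∎

For environments $\rho,\rho'$, put

$$\|\Gamma\|=\sum_{(x:^rA)\in\Gamma}r\,d(\rho x,\rho'x)\in[0,\infty].$$

Then $\|\Gamma+\Theta\|=\|\Gamma\|+\|\Theta\|$ and $\|r\Gamma\|=r\|\Gamma\|$.

**Theorem 4 (Sensitivity).** *If $\Gamma\vdash t:A$, then evaluating $t$ never uses a default, and $d(\llbracket t\rrbracket\rho,\llbracket t\rrbracket\rho')\le\|\Gamma\|$ for all $\rho,\rho'$.*

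*Proof.* We use induction on the derivation, with the notation of Table 1 and primes for values at $\rho'$. For a premise $\Gamma,x:^rA\vdash t:B$, the induction hypothesis reads

$$d(t(a),t'(a'))\le\|\Gamma\|+r\,d(a,a'),\tag{4}$$

and similarly for two binders. Taking $\rho'=\rho$ shows that the function $t$ is $r$-Lipschitz. This excludes the default in all three marked rows. It remains to check the bound.

*Rows 1–2.* Use $r\ge1$ for variables. Constants do not vary.

*Rows 3–8.* Each operation is $1$-Lipschitz for the maximum metric on its arguments.

*Rows 9–10.* Take $a'=a$ in (4). Infimum and supremum are $1$-Lipschitz for the supremum metric.

*Rows 11–15.* The change in value is at most the sum of the changes in the arguments, weighted by the coefficients in the conclusion's context. This follows from the triangle inequality in row 11, from truncation being $1$-Lipschitz in rows 12–13, from the definition of the metric in row 14, and from (1) in row 15.

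*Row 16.* We have $d(t(u),t'(u'))\le d(t,t')+r\,d(u,u')\le\|\Gamma\|+r\|\Theta\|$.

*Row 17.* If $u,u'$ lie in the same summand, apply (4). Otherwise $r\|\Theta\|\ge1$, and the bound is trivial.

*Row 18.* The distance is at most

$$\min\{1,\ \|\Gamma\|+r\,d(a,a')+s\,d(b,b')\}\le\|\Gamma\|+d(u,u')\le\|\Gamma\|+\|\Theta\|.$$

*Row 19.* Combine (2) with (4) for $a'=a$.

*Row 20.* If $\|\Theta\|>0$ or $n\ne n'$, the bound is at least $1$. Otherwise (4) gives $d(a_{k+1},a'_{k+1})\le d(a_k,a'_k)$, so $d(a_n,a'_n)\le d(z,z')\le\|\Gamma\|$.

*Row 21.* The two fixed points satisfy

$$d(a,a')=d(t(a),t'(a'))\le(1-p)\|\Gamma\|+p\,d(a,a').$$

Hence $d(a,a')\le\|\Gamma\|$. ∎

In [1], a context denotes the environments with distance $\min\{1,\|\Gamma\|\}$, variables of sensitivity $0$ being collapsed. Theorem 4 says that $\llbracket t\rrbracket$ descends to a non-expansive map on this space. Without the defaults, our clauses are those satisfied by the underlying set maps in [1]. By induction, every derivation of $\Gamma\vdash t:A$ denotes this same map there. We thus obtain the original interpretation, together with its independence of the derivation.

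**Theorem 5 (Equations).** *If $\Gamma\vdash t\equiv u:A$, then $\llbracket t\rrbracket=\llbracket u\rrbracket$.*

*Proof.* The interpretation is compositional, so equality of values at all environments is a congruence. It suffices to check the generators. By Theorem 4 no defaults occur, and by Lemma 3 substitution is evaluation.

The laws (E1) are then identities of functions, pairs and disjoint unions, or the defining equations in rows 20–21. The laws (E4) hold in every real vector space.

The first law of (E2) asks that $t([a]_r,[b]_s)=t(a,b)$. This follows from Theorem 4, because $r\,d([a]_r,a)+s\,d([b]_s,b)=0$. The second holds because each point $(a,b)$ of a tensor equals $([a]_r,[b]_s)$.

The first two laws of (E3) say that $t^\sharp$ extends $t$ and is affine. The third says that $t^\sharp\circ v^\sharp=(t^\sharp\circ v)^\sharp$. Both sides are continuous affine extensions of $t^\sharp\circ v$, so they agree by Lemma 2. ∎

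## 5 Logic

A judgement $\Delta\mid\Psi\vdash\varphi$ consists of a context $\Delta$ with all sensitivities $\infty$, a list of predicates $\Psi$, and a predicate $\varphi$. All these predicates must be well typed in $\Delta$.

The rules of [1] are listed below in six groups. We omit $\Delta$, write $\vdash_x$ when it is extended by a fresh variable $x$, and separate premises from conclusion by $\Rightarrow$. The list $r\Psi$ is obtained by scaling each member of $\Psi$.

**(a) Hypotheses.** The axioms are $\Psi\vdash\mathsf{tt}$, and $\Psi,\mathsf{ff}\vdash\varphi$, and $\Psi,\varphi\vdash\varphi$. Hypotheses may be exchanged. One may infer $\Psi,\Phi'\vdash\chi$ from $\Psi,\Phi\vdash\chi$ for each of the following replacements $\Phi\to\Phi'$:

$$\begin{gathered}
(r+s)\varphi\leftrightarrow(r\varphi,s\varphi),\qquad\varphi\leftrightarrow1\varphi,\qquad0\varphi\to\text{empty list},\qquad(\varphi,\psi)\to\varphi\bullet\psi,\\
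r\varphi\to s\varphi\ \ (r\le s),\qquad r(s\varphi)\to(rs)\varphi,\qquad(rs)\varphi\to r(s\varphi)\ \ (s\le1\text{ or }r\ge1).
\end{gathered}$$

**(b) Scaling and guarded recursion.**

- $\Psi\vdash\varphi\ \Rightarrow\ r\Psi\vdash r\varphi$.
- $(1-p)\Psi,p\varphi\vdash\varphi\ \Rightarrow\ \Psi\vdash\varphi$, for $p<1$.

**(c) Tensor, implication and negation.**

- $\Psi\vdash\varphi$ and $\Psi'\vdash\psi\ \Rightarrow\ \Psi,\Psi'\vdash\varphi\bullet\psi$.
- $\Psi\vdash\varphi\mathbin{-\!\bullet}\psi$ and $\Psi'\vdash\varphi\ \Rightarrow\ \Psi,\Psi'\vdash\psi$.
- $\Psi,\varphi\vdash\psi\ \Rightarrow\ \Psi\vdash\varphi\mathbin{-\!\bullet}\psi$.
- $\Psi,\varphi\vdash\mathsf{ff}\ \Rightarrow\ \Psi\vdash\neg\varphi$.
- $\Psi,\neg\varphi\vdash\mathsf{ff}\ \Rightarrow\ \Psi\vdash\varphi$.

**(d) Lattice operations and quantifiers.** On the right of $\vdash$, one may pass from $\varphi_1\wedge\varphi_2$ to $\varphi_i$, and from $\varphi_i$ to $\varphi_1\vee\varphi_2$. For well-typed $t$, one may pass from $\forall x.\varphi$ to $\varphi[t/x]$, and from $\varphi[t/x]$ to $\exists x.\varphi$. In addition:

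- $\Psi\vdash r\varphi$ and $\Psi\vdash r\psi\ \Rightarrow\ \Psi\vdash r(\varphi\wedge\psi)$.
- $\Psi,r\varphi\vdash\chi$ and $\Psi,r\psi\vdash\chi\ \Rightarrow\ \Psi,r(\varphi\vee\psi)\vdash\chi$.
- $\Psi\vdash_xr\varphi\ \Rightarrow\ \Psi\vdash r(\forall x.\varphi)$.
- $\Psi,r\varphi\vdash_x\chi\ \Rightarrow\ \Psi,r(\exists x.\varphi)\vdash\chi$, for $r<\infty$.

In the last two groups, $\varphi[t]$ means $\varphi[t/z]$, and $t,u$ are well typed in $\Delta$.

**(e) Equality.**

- $t\equiv u\ \Rightarrow\ \Psi\vdash t=u$.
- $\Psi\vdash\varphi[t]$ and $\Psi'\vdash r(t=u)\ \Rightarrow\ \Psi,\Psi'\vdash\varphi[u]$, provided $\Delta,z:^rA\vdash\varphi:\mathsf{Prop}$.

**(f) Induction.** One may conclude $\Psi\vdash\varphi[t]$ from the following premises, according to the type of $t$.

- $A\otimes_{r,s}B$: $\ \Psi\vdash_{x,y}\varphi[(x,y)]$.
- $A_1+A_2$: $\ \Psi\vdash_x\varphi[\mathsf{inj}_ix]$ for $i=1,2$.
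- $\mathbb N$: $\ \Psi\vdash\varphi[\mathsf{zero}]$ and $\varphi[n]\vdash_n\varphi[\mathsf{succ}\,n]$.
- $\mathcal DA$: $\ \Psi\vdash_x\varphi[\delta x]$ and $p\varphi[\mu],(1-p)\varphi[\nu]\vdash_{\mu,\nu}\varphi[\mu\oplus_p\nu]$ for all $p\in(0,1)$, provided $\Delta,z:^r\mathcal DA\vdash\varphi:\mathsf{Prop}$ for some $r<\infty$.

**Theorem 6 (Soundness).** *If $\Delta\mid\psi_1,\dots,\psi_n\vdash\varphi$ is derivable, then for every environment $\rho$,*

$$\min\Big\{1,\sum_i\llbracket\psi_i\rrbracket\rho\Big\}\ge\llbracket\varphi\rrbracket\rho.$$

*This remains true if induction on $\mathcal DA$ requires only the step $p=\frac12$.*

*Proof.* We use induction on the derivation. Fix $\rho$, identify predicates with their values, and write $\Psi$ for the untruncated sum of the hypotheses. By Lemma 3, substitution is evaluation, and varying a fresh variable does not affect the side predicates.

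Every conclusion has value at most $1$. So the claim is equivalent to $\Psi\ge\varphi$, and truncating a summand of $\Psi$ at $1$ does not affect its truth. We may therefore count hypotheses $r\varphi$ and $\varphi\bullet\psi$ as the numbers $r\cdot\varphi$ and $\varphi+\psi$.

(a) The axioms and exchange are immediate. With the convention just made, the first five replacements do not decrease the sum. For the last two, $r(s\varphi)$ has value $\min\{1,r,rs\cdot\varphi\}$. This is at most the value of $(rs)\varphi$, with equality if $s\le1$ or $r\ge1$.

(b) For scaling, multiply by $r$. For guarded recursion, subtract $p\cdot\varphi$ from both sides of $(1-p)\cdot\Psi+p\cdot\varphi\ge\varphi$ and divide by $1-p$.

(c) For the first two rules, add the premises. For the other three, rearrange the premise, using $\Psi\ge0$.

(d) The unscaled rules say that a supremum lies above each member of its family, and an infimum below. For the others, consider $c\mapsto\min\{1,rc\}$. This map is monotone, so it preserves binary maxima and minima. For finite $r$ it is continuous, so it preserves non-empty suprema and infima. For $r=\infty$ it is the indicator of $c>0$, which still preserves suprema. Each rule follows by taking the corresponding supremum or infimum in its premises.

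(e) Introduction is Theorem 5. For elimination, Theorem 4 and $\varphi[u]\le1$ give

$$\varphi[u]\le\varphi[t]+\min\{1,r\,d(t,u)\}\le\Psi+\Psi'.$$

(f) Every point of a tensor or sum is the value of a constructor applied to variables, which proves the first two rules. For $\mathbb N$, the premises give $\Psi\ge\varphi(0)\ge\varphi(1)\ge\cdots$.

For $\mathcal DA$, let $C=\{\mu:\varphi(\mu)\le\Psi\}$. It is closed, since $\varphi$ is $r$-Lipschitz by Theorem 4 and $r<\infty$. It contains the Dirac measures by the first premise. It is closed under $\oplus_{1/2}$ by the second. Lemma 1 gives $C=\mathcal DA$. ∎

## 6 Case study: sampling at tensor types

We now show that condition (3) loses nothing that could be kept. The grammar of [1] permits sampling at all types

$$E,F::=\mathsf{Prop}\mid\mathcal DA\mid A\multimap_rE\mid E\otimes_{p,q}F\qquad(p,q\le1).\tag{5}$$

Call $m$ a *midpoint* of $a,b$ if both $d(a,m)$ and $d(b,m)$ are at most $\frac12d(a,b)$.

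**Proposition 7.** *Let $E$ be generated by (5). The logic with sampling allowed at $E$ is sound if and only if $E$ is an IB type. Otherwise soundness fails however the additional sampling terms are interpreted.*

*Proof.* Sufficiency is Theorem 6. Conversely, suppose that sampling is allowed at $E$, and put

$$M(a,b)=\mathsf{let}\ x=\delta a\oplus_{1/2}\delta b\ \mathsf{in}\ x.$$

This term has sensitivity $\frac12$ in each variable, and $M(a,a)\equiv a$ by (E4) and (E3). Equality elimination, applied to the predicates $a=M(a,z)$ and $b=M(z,b)$, derives

$$\tfrac12(a=b)\vdash a=M(a,b),\qquad\tfrac12(b=a)\vdash b=M(a,b).$$

Soundness therefore forces any two points of $E$ to have a midpoint. We show by induction on (5) that a type with this property is an IB type. The base cases are immediate.

For $A\multimap_rE$, a midpoint of two constant functions, evaluated anywhere, is a midpoint of their values. So $E$ has midpoints, and the induction hypothesis applies.

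For $E\otimes_{p,q}F$, let $D=p\,d_E+q\,d_F$ be the untruncated distance, and let $m$ be a midpoint of $z,z'$. The distances from $m$ to $z$ and $z'$ are at most $\frac12$, so they are not truncated. Hence

$$D(z,z')\le D(z,m)+D(m,z')\le1.$$

Taking the supremum over $z,z'$ gives (3). If $p>0$, the first coordinate of a midpoint of $(a,b)$ and $(a',b)$ is a midpoint of $a,a'$. Then $E$ is an IB type by induction. The same argument applies to $F$ if $q>0$. ∎

**Example 8.** The type $\mathsf{Prop}\otimes_{1,1}\mathsf{Prop}$ is generated by (5). A midpoint $(x,y)$ of $(0,0)$ and $(1,1)$ would satisfy both $x+y\le\frac12$ and $2-x-y\le\frac12$, which is impossible. So at least one of the two derivable judgements above is false at this type.

## 7 Related work

The calculus, logic and model are due to Bacci and Møgelberg [1], whose equality rule adapts one of Dagnino and Pasquali [5]. Theirs is the only earlier soundness proof known to us. The arithmetic in Section 5, the fixed point estimate and the use of density for induction follow their arguments. Their appendix also lists the underlying set maps and calculates with them, after obtaining them from the categorical interpretation of derivations. The simplification here comes from making these clauses a total definition on raw terms, and using an untruncated bound in place of the structure maps on contexts.

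Giving meanings to terms first, and treating typings as properties of those meanings, is what Reynolds [10] calls extrinsic semantics. Our defaults play the role of the error value in Milner's proof of type soundness [8]. Theorem 4 has the form of the metric preservation theorem of Reed and Pierce [9]. Azevedo de Amorim et al. [2] give a denotational account of that theorem, including a similar bound for fixed points.

Lemmas 1 and 2 are standard, and are proved here to keep the argument self-contained. Density of dyadic distributions is used by van Breugel et al. [4]. Lemma 2 is a concrete form of the freeness result of Mardare et al. [7]. Fritz and Perrone [6] identify the algebras of the Kantorovich monad with closed convex subsets of Banach spaces. We need neither general theorem, since each IB type already lies in a vector space.

## 8 Conclusions

Soundness of the logic follows from a substitution identity for raw terms, one sensitivity estimate, and the density of finitely supported measures. Sampling forces its result type to have midpoints, which a truncated tensor can lack. Once exactly those types are removed from the sampling rule, the theorem holds for the whole logic in its original model.
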